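\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zh}{\mathbb Z[\tfrac12]}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Conjugacy in the 2-adic duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

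\begin{abstract}
The 2-adic duality theorem of Larsen and Li is a Morita equivalence between the crossed products of $C_0(\R)$ and $C_0(\Q_2)$ by a group of affine transformations. We first show that the Haar wavelet basis gives an explicit isomorphism of these algebras which intertwines their canonical representations. Next we prove that the dilation automorphisms of $C_0(\R)\rtimes\Zh$ and $C_0(\Q_2)\rtimes\Zh$ are conjugate, and not merely cocycle conjugate. Finally, for every number field, every set $S$ of finite places and every group of $S$-units, we decide whether the corresponding duality can be realised by a conjugacy.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In \cite{Cun2}, Cuntz found that the $C^*$-algebra of the $ax+b$-semigroup over $\N$ can be described, up to stabilisation, by affine transformations of either the finite adeles or the real line. Cuntz and Li turned this into a duality theorem for global fields in \cite{CuLi}, and Larsen and Li proved a version for the single prime $2$. By \cite[Theorem~7.5]{LarLi}, the algebras
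\[
 C_0(\R)\rtimes\Zh\rtimes\langle2\rangle\qquad\text{and}\qquad C_0(\Q_2)\rtimes\Zh\rtimes\langle2\rangle
\]
are Morita equivalent. Larsen and Li also constructed an imprimitivity bimodule under which the canonical representations correspond \cite[Theorem~9.1]{LarLi}. They deduced from Zhang's dichotomy that the algebras are isomorphic, and noted that this gives no concrete isomorphism \cite[Remark~7.6]{LarLi}. The Morita equivalence has since been extended to groups of rational matrices by Sundar \cite{Sun}, and to the $a$-adic numbers by Kaliszewski, Omland and Quigg \cite{KOQ}. The proof in \cite{KOQ} shows that the crossed products by the translations alone are Morita equivalent, equivariantly for the dilations.

We replace this equivariant Morita equivalence by an equivariant isomorphism. In the 2-adic case we obtain an isomorphism
\[
 C_0(\R)\rtimes\Zh\;\cong\;C_0(\Q_2)\rtimes\Zh
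\]
which carries the automorphism induced by $x\mapsto x/2$ on $\R$ exactly to the one induced by $x\mapsto 2x$ on $\Q_2$. This is a case of Theorem~\ref{rigidity}, which says that for a class of contracting automorphisms, equivariant Morita equivalence implies conjugacy.

We also find the exact range of this phenomenon for number fields. Let $S$ be a non-empty set of finite places of a number field, and let $H$ be a group of $S$-units. Theorem~\ref{range} shows that the archimedean and the $S$-adic actions of $H$ are conjugate if and only if $H$ is finite, or is generated by roots of unity and one element $h$ with $|h|_v>1$ at every archimedean place and $|h|_v<1$ at every place in $S$. The $a$-adic case is settled in Remark~\ref{aadic}.

Our conjugacy is obtained as a limit and is not explicit. It also cannot intertwine the canonical representations (Remark~\ref{notspatial}). If a cocycle is allowed, however, there is an explicit isomorphism which does intertwine them, and it exists for all groups $H$ (Theorem~\ref{explicit}). For the prime $2$ it is implemented by the Haar basis. This supplies the concrete isomorphism missing in \cite{LarLi}. It also gives the correspondence of representations over the finite adeles which is anticipated at the end of that paper.

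Dilations scale the trace. Such automorphisms have been classified up to outer conjugacy on several classes of algebras \cite{EK,BK1,Naw}. Those theorems leave a perturbation by a unitary, and the main task here is to remove it. We use the fixed point of the dilation to spread a small perturbation over the whole space, so that its iterates are asymptotically central with summable errors. The model for this is the formula $\lim_n\Ad(w\varphi(w)\cdots\varphi^n(w))$ for endomorphisms of Cuntz algebras \cite{Cun1}; see \cite{BK2} for a related conjugacy result for pure states. We also rely on Putnam's homoclinic algebra \cite{Put}, on the tower and stability arguments of Kishimoto \cite{Kis} and Herman and Ocneanu \cite{HO}, and on an intertwining argument in the style of Evans and Kishimoto \cite{EK}.

\section{Preliminaries and notation}

\begin{definition}
A \emph{(cut and project) scheme} is a triple $(V,W,\Lambda)$ in which $V$ and $W$ are non-compact second countable locally compact abelian groups, $\Lambda$ is a discrete cocompact subgroup of $V\times W$, and the coordinate maps $\lambda\mapsto\lambda_V$ and $\lambda\mapsto\lambda_W$ are injective on $\Lambda$ with dense range. An \emph{automorphism} of the scheme is a pair of automorphisms of $V$ and $W$ whose product maps $\Lambda$ onto itself.
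\end{definition}

Neither $V$ nor $W$ can be discrete. Put $\Omega=\widehat W$, $Y=\widehat V$ and $\Gamma=\Lambda^\perp$. By Pontryagin duality $(\Omega,Y,\Gamma)$ is again a scheme, the \emph{dual} scheme. An automorphism $h$ acts on it by $\chi\mapsto\chi\circ h^{-1}$. We write
\[
 A=C_0(V)\rtimes\Lambda,\qquad B=C_0(\Omega)\rtimes\Gamma
\]
for the crossed products by translation. They are simple, since the actions are free and minimal. A countable group $H$ of automorphisms acts on $A$ by $\alpha_h(fu_\lambda)=(f\circ h^{-1})u_{h\lambda}$, and in the same way on $B$ by an action $\beta$. These actions are \emph{conjugate} if some isomorphism $\theta:A\to B$ satisfies $\theta\alpha_h=\beta_h\theta$ for all $h$. An \emph{equivariant Morita equivalence} is an imprimitivity bimodule together with an extension of the two actions to its linking algebra.

The main example is the following. Let $K$ be a number field, $S$ a non-empty set of finite places, $K_\infty=K\otimes\R$, and $K_S$ the restricted product of the completions at $S$. Let $R$ be the ring of elements of $K$ which are integral at all finite places outside $S$. By strong approximation, $(K_\infty,K_S,R)$ is a scheme. The standard additive character of the adeles identifies its dual with $(K_S,K_\infty,R^\vee)$, where $R^\vee=\mathfrak d^{-1}R$ and $\mathfrak d$ is the different. Thus
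\begin{equation}\label{numberfield}
 A=C_0(K_\infty)\rtimes R,\qquad B=C_0(K_S)\rtimes R^\vee .
\end{equation}
A unit $h$ of $R$ acts on $A$ through multiplication by $h$, and on $B$ through multiplication by $h^{-1}$. The case $K=\Q$, $S=\{2\}$ is that of \cite{LarLi}. If $S$ contains all finite places, then $R=R^\vee=K$ and we are in the situation of \cite{CuLi}.

For an open set $O\subseteq V$, let $A_O$ be the closed span of $C_0(O)AC_0(O)$. Disjoint open sets give orthogonal subalgebras. Fixed point algebras are denoted by a superscript, and traces are densely defined and lower semicontinuous.

We call a simple separable nuclear $C^*$-algebra \emph{regular} if it is $\cZ$-stable, has a unique trace $\tau$ up to scaling, and contains non-zero projections of arbitrarily small trace. By R\o rdam's theorems \cite{Ror}, applied to a unital corner, such an algebra has stable rank one, real rank zero and strict comparison. Regularity is invariant under Morita equivalence. We use the following consequences.
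\begin{enumerate}
\item[(R1)] Projections with the same $K_0$-class are equivalent. If $q$ is a projection and $x\in K_0$ satisfies $0<\tau(x)<\tau(q)$, then $x$ is the class of a subprojection of $q$.
\item[(R2)] In a non-zero unital corner, the group of components of the unitary group is $K_1$ \cite{Rie1}. Every unitary in the identity component is a limit of unitaries with finite spectrum \cite{Lin}, and so is joined to the unit by a path of length at most $4$.
\item[(R3)] For each positive contraction $b$, the hereditary subalgebra generated by $b$ contains a projection $p$ such that $pa=a$ whenever $ba=a$ \cite{Bro}.
\end{enumerate}

\section{An explicit isomorphism}

Fix a scheme and a countable group $H$ of its automorphisms. The \emph{canonical representation} of $A$ is on $L^2(V)$, by multiplication and translation operators. That of $B$ is on $\ell^2(\Gamma)$, by $g\delta_\gamma=g(\gamma_\Omega)\delta_\gamma$ and $u_\nu\delta_\gamma=\delta_{\gamma+\nu}$. On both spaces $H$ acts by unitary dilations $D_h$, which gives representations $\pi_A$ of $A\rtimes H$ and $\pi_B$ of $B\rtimes H$.

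We identify $L^2(V)$ with $L^2(Y)$ by the Fourier transform. Then $C_0(V)$ acts by convolutions, and the $u_\lambda$ act by the characters of $Z=(Y\times\Omega)/\Gamma$. Hence $A$ is the closure of the set of operators
\begin{equation}\label{kernel}
 \xi\longmapsto\Big(y\mapsto\int_Y F([y,0],t)\,\xi(y-t)\,dt\Big),\qquad F\in C_c(Z\times Y).
\end{equation}

For $g\in C_c(\Omega)$ and compactly supported $\xi\in L^2(Y)$, define $\Theta_{\xi,g}:\ell^2(\Gamma)\to L^2(Y)$ by
\[
 \Theta_{\xi,g}\,\delta_\gamma=g(\gamma_\Omega)\,\xi(\cdot-\gamma_Y).
\]
The next lemma is a concrete form of the known Morita equivalence \cite{CuLi,KOQ}. The bimodule is of the Heisenberg type studied in \cite{Rie2}.

\begin{lemma}\label{bimodule}
The operators $\Theta_{\xi,g}$ are bounded. Their closed span $E$ is an $A$--$B$ imprimitivity bimodule under composition of operators, and $D_hED_h^*=E$ for all $h\in H$.
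\end{lemma}

\begin{proof}
With inner products linear in the second variable, comparison of matrix coefficients gives
\[
 \Theta_{\xi,g}^*\Theta_{\xi',g'}=\sum_{\nu\in\Gamma}\langle\xi(\cdot-\nu_Y),\xi'\rangle\,\bar g\,u_\nu\,g' .
\]
The sum is finite because $\Gamma$ is discrete. So $\Theta_{\xi,g}$ is bounded, it depends continuously on $\xi$ as long as the support stays in a fixed compact set, and $E^*E\subseteq B$. Moreover
\begin{equation}\label{rightaction}
 \Theta_{\xi,g}\,u_\nu\,g'=\Theta_{\xi(\cdot-\nu_Y),\,g(\cdot+\nu_\Omega)g'} .
\end{equation}
Thus $EB\subseteq E$, and $E^*E$ spans a dense ideal of the simple algebra $B$.

If $\xi$ and $\xi'$ are continuous, then $\Theta_{\xi,g}\Theta_{\xi',g'}^*$ is the operator \eqref{kernel} with
\[
 F([y,\omega],t)=\sum_{\gamma\in\Gamma}(g\bar g')(\gamma_\Omega-\omega)\,\xi(y-\gamma_Y)\,\overline{\xi'(y-t-\gamma_Y)} .
\]
These are the periodisations of a family of functions which is total in $C_c(Y\times\Omega\times Y)$ for the inductive limit topology. So they are total in $C_c(Z\times Y)$, and the closed span of $EE^*$ is $A$. It follows that $AE\subseteq E$. Finally, $D_h\Theta_{\xi,g}D_h^*=\Theta_{D_h\xi,\,g\circ h^{-1}}$.
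\end{proof}

Suppose now that $\Omega$ has a compact open subgroup $\Omega_0$, as it does in \eqref{numberfield}. Then $\Gamma_0=\{\nu\in\Gamma:\nu_\Omega\in\Omega_0\}$ projects to a cocompact lattice in $Y$. Choose a relatively compact Borel fundamental domain $\Pi$ for it, and a set $J\subseteq\Gamma$ of representatives for the infinite group $\Gamma/\Gamma_0$. As $Y$ is not discrete, $L^2(\Pi)$ has an orthonormal basis $(\xi_\gamma)_{\gamma\in J}$ indexed by $J$. Define a unitary $T:\ell^2(\Gamma)\to L^2(Y)$ by
\[
 T\delta_{\gamma+\nu}=\xi_\gamma(\cdot-\nu_Y)\qquad(\gamma\in J,\ \nu\in\Gamma_0).
\]
Here is our first main result.

\begin{theorem}\label{explicit}
We have $TBT^*=A$, and $c_h=T^*D_hTD_h^*$ is a unitary multiplier of $B$ for every $h\in H$. If $v_h$ denotes the canonical unitaries of the crossed products, then
\[
 \Phi(bv_h)=Tbc_h^*T^*v_h
\]
defines an isomorphism $\Phi:B\rtimes H\to A\rtimes H$ with $\pi_A\circ\Phi=\Ad T\circ\pi_B$.
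\end{theorem}

\begin{proof}
Write $\Theta_\xi=\Theta_{\xi,1_{\Omega_0}}$. For $\gamma\in J$ we have $T1_{\gamma_\Omega+\Omega_0}=\Theta_{\xi_\gamma}u_\gamma^*$. Hence $TB\subseteq E$ and $\Theta_{\xi_\gamma}\in TB$. The map $\xi\mapsto\Theta_\xi$ is isometric on $L^2(\Pi)$, so $\Theta_\xi\in TB$ for all $\xi\in L^2(\Pi)$. For a general $\Theta_{\xi,g}$, cut $g$ along the cosets of $\Omega_0$ and $\xi$ along translates of $\Pi$. By \eqref{rightaction}, this expresses $\Theta_{\xi,g}$ as a finite sum of operators $\Theta_{\xi'}b$ with $\xi'\in L^2(\Pi)$ and $b\in B$. Therefore $TB=E$, and Lemma~\ref{bimodule} gives $TBT^*=A$.

We also have $D_hTD_h^*B=E$, so $c_hB=B=c_h^*B$. Thus $c_h$ is a multiplier. The identity $T^*D_hT=c_hD_h$ shows that $c$ is a $\beta$-cocycle and that $\Ad T$ conjugates $\Ad c_h\circ\beta_h$ to $\alpha_h$. The associated isomorphism of crossed products is $\Phi$, and $\pi_A\Phi(bv_h)=Tbc_h^*T^*D_h=TbD_hT^*$.
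\end{proof}

For the prime $2$, take $\Omega_0=\Z_2$, $\Pi=[0,1)$, $J=\Zh\cap[0,1)$ and the Haar basis. For other uses of wavelets as bases of Hilbert modules, see \cite{PR}.

\begin{corollary}
Define $T:\ell^2(\Zh)\to L^2(\R)$ by $T\delta_n=1_{[n,n+1)}$ for $n\in\Z$, and by
\[
 T\delta_b=2^{j/2}\big(1_{[b-2^{-j-1},\,b)}-1_{[b,\,b+2^{-j-1})}\big)
\]
if $j\ge0$ and $b$ is an odd multiple of $2^{-j-1}$. Then $T$, followed by the inverse Fourier transform, implements an isomorphism of $C_0(\Q_2)\rtimes\Zh\rtimes\langle2\rangle$ onto $C_0(\R)\rtimes\Zh\rtimes\langle2\rangle$ in the canonical representations.
\end{corollary}

The cocycle is simple to write down in this case. For the dilation $\delta_b\mapsto\delta_{2b}$, it fixes $\delta_b$ when $b\notin\Z$, and acts on each pair $\delta_{2n},\delta_{2n+1}$ by the matrix $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.

\section{Hyperbolic actions and the homoclinic algebra}\label{hyperbolic}

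\begin{definition}
A group $H=\mu\times\langle\sigma\rangle$ of automorphisms of a scheme is \emph{hyperbolic} if $\mu$ is finite, $\sigma^nx\to0$ for all $x\in V$, and $\sigma^{-n}x\to0$ for all $x\in W$, as $n\to\infty$.
\end{definition}

We fix such a group until the end of Section~\ref{perturb}, and abbreviate $\alpha_\sigma$ to $\alpha$. For the 2-adic duality theorem it is enough to read these sections with $\mu$ trivial.

By \cite{Sie}, the convergence is uniform on compact sets, and $V=\R^d\times V_0$ for a totally disconnected group $V_0$. Both factors are $H$-invariant. Choose a $\mu$-invariant Euclidean norm on $\R^d$ in which $\sigma$ is a strict contraction, and a $\mu$-invariant compact open subgroup $V_1\subseteq V_0$ with $\sigma V_1\subseteq V_1$. Give $x\in V_0$ the length $\inf\{2^{-n}:n\in\Z,\ x\in\sigma^nV_1\}$, and use the maximum of the two lengths on $V$. Treat $W$ in the same way with $\sigma^{-1}$. We obtain proper $\mu$-invariant metrics $|x-x'|$ and a constant $\rho<1$ such that
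\[
 |\sigma x|\le\rho|x|\quad(x\in V),\qquad |\sigma^{-1}x|\le\rho|x|\quad(x\in W).
\]

Let $X=(V\times W)/\Lambda$. The groups $V$ and $W$ embed densely in $X$. The group $\Lambda$ acts freely and minimally on $X$ through translation by $[\lambda_V,0]=[0,-\lambda_W]$. Put
\[
 \cM=C(X)\rtimes\Lambda .
\]
Restricting functions from $X$ to $V$ embeds this simple algebra $H$-equivariantly in $M(A)$.

\begin{lemma}\label{central}
If $x\in\cM$ and $a\in A\cup\cM$, then $\|[\alpha^n(x),a]\|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
It suffices to consider generators, so let $a$ be either a bounded uniformly continuous function on $V$ or some $u_\nu$. For $x=u_\lambda$, use $\sigma^n\lambda_V\to0$. For $x\in C(X)$, note that $\|[\alpha^n(x),u_\nu]\|=\|[x,u_{\sigma^{-n}\nu}]\|$ and $\sigma^{-n}\nu_W\to0$.
\end{proof}

\begin{proposition}\label{regular}
The algebras $A\rtimes\mu$, $A^\mu$ and $\cM^\mu$ are regular, with traces given by Haar measure. The traces of the $\alpha$-invariant classes in $K_0(\cM^\mu)$ form a dense subgroup of $\R$.
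\end{proposition}

\begin{proof}
With the quotient metric, $(X,\sigma)$ is a Smale space whose stable and unstable classes are the cosets of $V$ and $W$. The points $[\lambda_V,0]$ are the points homoclinic to $0$, and they are dense. For two such points $x,x'$ and large $n$, the point $x+\sigma^{-n}x'$ is close to $x$ and its $n$th iterate is close to $x'$. So the Smale space is mixing. Its homoclinic algebra is $\cM$, and its unstable algebra for the fixed point $0$ is $A$. These algebras have finite nuclear dimension \cite{DS}, hence are $\cZ$-stable \cite{Tik}, and they have real rank zero \cite{DGY}. Being simple and non-elementary, they contain non-zero projections of arbitrarily small trace.

If $\zeta\in\mu$ is the identity near $0\in V$, then it is the identity on $V$, because it commutes with $\sigma$. It is then trivial on $\Lambda$ and on $W$. So for $\zeta\neq1$ the fixed points of $\zeta$, in $V$ or in $X$, form a closed subgroup which is not open. Such a subgroup is nowhere dense and Haar null. Thus $\Lambda\rtimes\mu$ acts on $V$ and on $X$ minimally, topologically freely, and essentially freely for Haar measure, which is the only invariant Radon measure up to scaling. Therefore $A$, $\cM$, $A\rtimes\mu$ and $\cM\rtimes\mu$ are simple and have a unique trace up to scaling.

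By \cite[Theorem~C]{Sza}, every action of a countable amenable group on a finite, simple, separable, nuclear, $\cZ$-stable algebra with a unique trace up to scaling is equivariantly $\cZ$-stable. Hence $A\rtimes\mu$ and $\cM\rtimes\mu$ are regular, and so are their corners $A^\mu$ and $\cM^\mu$.

For the last assertion, let $\Lambda\times\Lambda$ act on $V\times W$ coordinatewise. The diagonal subgroup acts freely and properly with quotient $X$. Green's imprimitivity theorem therefore gives a $\sigma$-equivariant Morita equivalence between $\cM$ and $C_0(V\times W)\rtimes(\Lambda\times\Lambda)$; compare \cite[Theorem~3.1]{Put}. On the latter algebra, applying $\sigma$ to the first coordinate only is an automorphism which commutes with the action of $\sigma$ and multiplies the trace by a factor less than $1$. Its powers carry $[1_\cM]$ to $\alpha$-invariant classes of arbitrarily small positive trace. Now apply the equivariant map $K_0(\cM)\to K_0(\cM\rtimes\mu)\cong K_0(\cM^\mu)$, which multiplies traces by a positive constant.
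\end{proof}

\section{Approximate coboundaries}

Put $\cN=\cM^\mu$, with tracial state $\tau$, and $\cN_\infty=\ell^\infty(\cN)/c_0(\cN)$. The arguments in this section are those of \cite{Kis} and \cite{HO}, adapted to $\cN$.

\begin{lemma}\label{towers}
For every $n\ge2$, the algebra $\cN_\infty\cap\cN'$ contains a unitary $u$ and projections $e_{i,j}$, for $i\in\{0,1\}$ and $j\in\Z/(n+i)\Z$, such that
\[
 \sum_{i,j}e_{i,j}=1,\qquad \|u-1\|\le2\pi/n,\qquad u\alpha(e_{i,j})u^*=e_{i,j+1}.
\]
\end{lemma}

\begin{proof}
Fix positive integers $k$ and $m$, and put $Q=kn$. Choose a multiple $P>m$ of $Q$ such that $L=P+m+1$ satisfies $P/L>Q/(Q+1)$.

We begin with one long tower. For $j\ge1$ and $\zeta\in\mu$, the closed subgroup $\{x\in X:\sigma^jx=\zeta x\}$ meets $V$ only in $0$, so it is Haar null. Thus $\sigma$ is aperiodic on $X/\mu$. By Rokhlin's lemma and regularity of the measure, there is a $\mu$-invariant open set $C\subseteq X$ such that $C,\sigma C,\dots,\sigma^{L-1}C$ are disjoint and $P\vol(C)>Q/(Q+1)$. By (R3) there is a projection of $\cN$ supported in $C$ whose trace is close to $\vol(C)$. By Proposition~\ref{regular} and (R1), it has a subprojection $e$ with $\alpha$-invariant class and $P\tau(e)>Q/(Q+1)$. The projections $\alpha^j(e)$, $0\le j<L$, are orthogonal, and there is $v\in\cN$ with $v^*v=e$ and $vv^*=\alpha(e)$.

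Next we close the tower up. Set $v_0=e$ and $v_{j+1}=\alpha(v_j)v$, so that $v_j$ is a partial isometry from $e$ to $\alpha^j(e)$. Define
\[
 b_j=\sin\Big(\frac{\pi j}{2m}\Big)v_j+\cos\Big(\frac{\pi j}{2m}\Big)v_{j+P}\quad(0\le j\le m),
 \qquad b_j=v_j\quad(m\le j\le P).
\]
Then $b_0=b_P$, and $b_1,\dots,b_P$ have source $e$ and orthogonal ranges. For $m\le j<P$ we have $\alpha(b_j)v=b_{j+1}$. For $j<m$ these two elements differ by at most $\pi/2m$, and both have range under $\alpha^{j+1}(e)+\alpha^{j+1+P}(e)$. These last projections are mutually orthogonal. So the projections
\[
 G_i=\sum_{1\le j\le P,\ j\equiv i\ (Q)}b_jb_j^*\qquad(i\in\Z/Q\Z)
\]
satisfy $\|\alpha(G_i)-G_{i+1}\|\le\pi/m$. The remainder $r=1-\sum_iG_i$ has trace $1-P\tau(e)<\tau(G_0)$. Choose $t\in\cN$ with $t^*t=r$ and $tt^*\le G_0$. For $0\le i<n$ put
\[
 g_i=\sum_{l=0}^{k-1}G_{i+ln},\qquad t_i=k^{-1/2}\sum_{l=0}^{k-1}\alpha^{i+ln}(t).
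\]
Then $\alpha(t_i)=t_{i+1}$ for $i<n-1$, and $\|\alpha(t_{n-1})-t_0\|\le2k^{-1/2}$. For fixed $k$ and large $m$, each $\alpha^j(t)$ with $j<Q$ almost has source $r$ and range under $G_j$. Let $k\to\infty$, choosing $m=m(k)$ large enough. We obtain elements of $\cN_\infty$ which satisfy, with indices modulo $n$,
\[
 r+\sum_ig_i=1,\quad \alpha(g_i)=g_{i+1},\quad \alpha(t_i)=t_{i+1},\quad t_i^*t_i=r,\quad t_it_i^*\le g_i .
\]
Apply $\alpha^{n_k}$ to the $k$th terms of all representing sequences, with $n_k$ growing quickly. The relations are preserved, and by Lemma~\ref{central} the elements now commute with $\cN$.

The projections $e_{0,j}=g_j-t_jt_j^*$ form the first tower. Their complement is the unit of the copy of $M_{n+1}$ generated by the $t_j$ (if $r=0$ we are finished). On this copy $\alpha$ is implemented by $a=r+\sum_jt_{j+1}t_j^*$, whose eigenvalues are $\exp(2\pi ij/n)$ for $0\le j\le n$. Replacing them by $\exp(2\pi ij/(n+1))$ gives a unitary $a'$ with $\|a'-a\|\le2\pi/n$. It cyclically permutes $n+1$ orthogonal minimal projections $e_{1,j}$ of $M_{n+1}$. Take $u=a'a^*+\sum_je_{0,j}$.
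\end{proof}

\begin{proposition}\label{coboundary}
If $w\in\cN$ is a unitary homotopic to $1$ and $\eta>0$, then there is a unitary $y\in\cN$ with $\|w\alpha(y)-y\|<\eta$.
\end{proposition}

\begin{proof}
Put $w_j=w\alpha(w)\cdots\alpha^{j-1}(w)$, and take $u$ and $e_{i,j}$ from Lemma~\ref{towers}. For $i=0,1$ let $l=n+i$. By (R2) there is a $4$-Lipschitz unitary path $q_i:[0,1]\to\cN$ from $1$ to $\alpha^{-l}(w_l^*)$. The unitaries $y_{i,j}=w_j\alpha^j(q_i(j/l))$ satisfy $y_{i,0}=y_{i,l}=1$ and $\|w\alpha(y_{i,j})-y_{i,j+1}\|\le4/n$. Then $y=\sum_{i,j}y_{i,j}e_{i,j}$ is a unitary in $\cN_\infty$, and
\[
 u\,w\alpha(y)\,u^*=\sum_{i,j}w\alpha(y_{i,j})e_{i,j+1}.
\]
Hence $\|w\alpha(y)-y\|\le(4+4\pi)/n$. Take $n$ large and represent $y$ by a sequence of unitaries.
\end{proof}

\section{Perturbing the dilation}\label{perturb}

We now pass to a corner of $A$ in which the dilation is implemented by an isometry, and study small perturbations of that isometry.

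\begin{definition}
A \emph{trapping set} is a $\mu$-invariant, relatively compact, open neighbourhood $O$ of $0$ in $V$ with $\sigma\overline O\subseteq O$. A projection $p\in A^\mu$ is \emph{adapted} to $O$ if there are real functions $f_1,f_2\in C_c(O)$, with $f_1=1$ near $\sigma\overline O$, such that $pf_1=f_1$ and $f_2p=p$.
\end{definition}

An adapted projection lies in $A_O$ and acts as a unit on $A_{\sigma O}$. So $\alpha(p)\le p$, and the projections $\alpha^{-n}(p)$ form an approximate unit of $A$.

\begin{lemma}\label{adapted}
Let $\tau$ be the trace on $A^\mu$ given by a Haar measure $\vol$. For all $x\in K_0(A^\mu)$ with $\tau(x)$ outside a certain discrete subset of $(0,\infty)$ and $\tau(x)>0$, the class $x$ contains a projection adapted to some trapping set.
\end{lemma}

\begin{proof}
The open unit ball $O_0$ of $V$ is a trapping set with null boundary. Exclude the geometric progression $\vol(\sigma^jO_0)$, $j\in\Z$. Then some $O=\sigma^jO_0$ satisfies $\vol(\sigma\overline O)<\tau(x)<\vol(O)$. Choose $\mu$-invariant $b_1,b_2\in C_c(O,[0,1])$ such that $b_1=1$ near $\sigma\overline O$, $b_2=1$ on $\supp b_1$, and
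\[
 \vol(\supp b_1)<\tau(x)<\vol(\operatorname{int}\{b_2=1\}).
\]
By (R3) we get adapted projections $p_1\le p_2$ with $\tau(p_1)<\tau(x)<\tau(p_2)$. By (R1) there is a projection in the class $x$ between them, and it is adapted too.
\end{proof}

Fix a projection $p$ adapted to a trapping set $O$. Let $U\in M(A\rtimes_\alpha\Z)$ be the unitary implementing $\alpha$. Then $s=Up$ is an isometry in $p(A\rtimes\Z)p$, and $sas^*=\alpha(a)$ for $a\in pAp$. Let $\cI$ be the set of isometries in this corner which belong to $A^\mu U$. The unitary group $\cU$ of $pA^\mu p$ acts on $\cI$ by conjugation.

An element $z\in M(A)$ has \emph{propagation at most $\kappa$} if $fzf'=0$ whenever $f,f'\in C_b(V)$ have supports at distance greater than $\kappa$. Such bounds add under products, and applying $\alpha$ multiplies them by $\rho$. The following lemma spreads an element supported near $0$ over the whole of $V$.

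\begin{lemma}\label{spread}
There is a linear, $*$-preserving, $\mu$-equivariant map $b\mapsto\tilde b$ from $A_O$ to $\cM$ with the following properties.
\begin{enumerate}
\item[(i)] $(\tilde b-b)A_O=0$.
\item[(ii)] If $k\ge0$ and $b=b^*\in A_{\sigma^kO}$, then $e^{i\tilde b}$ has propagation at most $\rho^k\diam O$.
\item[(iii)] For each $a$ in a dense subalgebra of $A$ there is a constant $C_a$ such that $\sum_{n\ge0}\|[\alpha^n(\tilde b),a]\|\le C_a\|b\|$ for all $b\in A_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda$ is discrete and embeds in $W$, there is $r>0$ such that the sets $O+\lambda_V$ with $|\lambda_W|<2r$ are pairwise disjoint. They form a locally finite family. Let $\chi(x)=\max(0,1-|x|/r)$ on $W$, and define
\[
 \tilde b=\sum_{\lambda\in\Lambda}\chi(\lambda_W)\,u_\lambda bu_\lambda^* .
\]
This is a strictly convergent orthogonal sum, so $\|\tilde b\|=\|b\|$, and (i) and (ii) hold. If $b=fu_\nu\in A_O$ with $f\in C_c(O)$, then $\tilde b=Fu_\nu$, where $F\in C(X)$ is given by
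\[
 F([x,x'])=\sum_\lambda\chi(\lambda_W-x')f(x-\lambda_V).
\]
By continuity, $\tilde b\in\cM$ for all $b\in A_O$.

For (iii), write
\[
 u_\nu\tilde bu_\nu^*-\tilde b=\sum_\lambda\big(\chi(\lambda_W-\nu_W)-\chi(\lambda_W)\big)u_\lambda bu_\lambda^* .
\]
If $|\nu_W|<r$, this is again an orthogonal sum. In any case its norm is at most $2\|b\|$. Hence $\|[\tilde b,u_\nu]\|\le2r^{-1}|\nu_W|\,\|b\|$. For a bounded Lipschitz function $f$ on $V$, estimating each summand separately gives $\|[\tilde b,f]\|\le2\operatorname{Lip}(f)\diam(O)\|b\|$. Now $\alpha^{-n}$ replaces $\nu_W$ by $\sigma^{-n}\nu_W$ and $f$ by $f\circ\sigma^n$, so it multiplies both bounds by at most $\rho^n$. This proves (iii) on the span of the elements $fu_\nu$ with $f\in C_c(V)$ Lipschitz.
\end{proof}

Call $s_0\in\cI$ \emph{flexible} if for every finite set $F\subseteq pAp$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Whenever $t\in\cI$ satisfies $\|t-s_0\|<\delta$ and $\eta>0$, there is $z\in\cU$ such that
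\[
 \|zs_0z^*-t\|<\eta,\qquad \|[z,a]\|<\varepsilon\quad(a\in F).
\]
The point is that $\delta$ does not depend on $\eta$. Flexibility is preserved by conjugation with elements of $\cU$.

\begin{proposition}\label{flexible}
The isometry $s$ is flexible.
\end{proposition}

\begin{proof}
We may assume that $F$ consists of contractions, $p\in F$ and $\varepsilon<1$. Put $\varepsilon'=\varepsilon/10$. Let $f_1,f_2$ be as in the definition of adaptedness. Choose $\mu$-invariant $g_1,g_2\in C_c(O,[0,1])$ and $\kappa>0$ such that $g_1=1$ near $\sigma\overline O$, $f_1=1$ on the $\kappa$-neighbourhood of $\supp g_1$, and $g_2=1$ on the $\kappa$-neighbourhood of $\supp f_2$. Then $g=g_2-g_1$ takes values in $[0,1]$ and is supported in the shell $\Sigma=O\setminus\sigma\overline O$. Fix $k$ with $\rho^k\diam(O)/(1-\rho)<\kappa$.

\emph{Step 1: shrinking the support.} Let $t\in\cI$ be close to $s$. The element $ts^*+(p-tt^*)(p-ss^*)$ of $pA^\mu p$ is close to $p$, and its polar part multiplies $s$ into $t$. Hence $t=ws$ with $w=e^{ib}$ and $b=b^*\in pA^\mu p$, where $\|b\|\to0$ uniformly as $\|t-s\|\to0$. The unitary $w_k=w\alpha(w)\cdots\alpha^{k-1}(w)$ commutes with $p$, and
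\[
 w_k^*tw_k=e^{i\alpha^k(b)}s,\qquad \|w_k-1\|\le k\|b\|.
\]
We take $\delta$ so small that $k\|b\|<\varepsilon'$. It then suffices to treat $t=e^{ib}s$ with $b\in pA^\mu p\cap A_{\sigma^kO}$ small, and to find $z$ whose commutators with $F$ have norm less than $8\varepsilon'$.

\emph{Step 2: solving the problem in $M(A)$.} Put $\tilde w=e^{i\tilde b}\in\cM^\mu$ and
\[
 z_N=\tilde w\,\alpha(\tilde w)\cdots\alpha^{N-1}(\tilde w).
\]
By Lemma~\ref{spread}, we have $\tilde wUp=t$, and every $z_N$ has propagation less than $\kappa$. Approximating $F$ from the dense subalgebra in (iii), we can fix $\delta$ so that $\|[z_N,a]\|<\varepsilon'$ for all $N$ and all $a\in F$. This choice does not involve $\eta$.

Given $\eta$, Proposition~\ref{coboundary} provides a unitary $y\in\cM^\mu$ with $\|yUy^*-\tilde wU\|<\eta/2$. Put $z'=z_N\alpha^N(y)$. Since $z_N\alpha^N(\tilde w)Uz_N^*=\tilde wU$, we get
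\begin{equation}\label{close}
 \|z'Uz'^*-\tilde wU\|<\eta/2\qquad\text{for all }N.
\end{equation}
From now on, $\approx$ means that the difference tends to $0$ in norm as $N\to\infty$. By Lemma~\ref{central}, $\|[z',a]\|\le\varepsilon'+o(1)$ for $a\in F$.

\emph{Step 3: returning to the corner.} Let $p'=z'^*pz'$. The propagation bound gives $pz_Ng_1=z_Ng_1$ and $pz_N(1-g_2)=0$. As $\alpha^N(y)$ asymptotically commutes with $g_1$ and $g_2$, it follows that
\[
 p'g_1\approx g_1=pg_1,\qquad p'(1-g_2)\approx0=p(1-g_2).
\]
Put $\xi=p'p+(1-p')(1-p)$. Then $\xi p=p'\xi$ and $\|\xi-1\|=\|p'-p\|\le\varepsilon'+o(1)$. Since $1-g=g_1+(1-g_2)$, the last display gives $(\xi-1)(1-g)\approx0\approx(\xi^*-1)(1-g)$. Thus $\xi\approx1+g(\xi-1)g$. The polar part of the right-hand side has the form $e^{id}$, where $d=d^*\in A_\Sigma\cap A^\mu$ and $\|d\|\le\pi\varepsilon'+o(1)$. The polar part of $\xi$ conjugates $p$ to $p'$, so $e^{id}pe^{-id}\approx p'$.

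The sets $\sigma^n\Sigma$, $n\in\Z$, are disjoint. Hence the elements $\alpha^n(d)$ are orthogonal, and
\[
 x=\exp\Big(i\sum_{|n|<N}\Big(1-\frac{|n|}{N}\Big)\alpha^n(d)\Big)
\]
satisfies $\|x-1\|\le\|d\|$ and $\|\alpha(x)-x\|\le\|d\|/N$. For $n>0$ the projection $p$ acts as a unit on $\alpha^n(d)$, and for $n<0$ it annihilates $\alpha^n(d)$. Therefore $xpx^*=e^{id}pe^{-id}\approx p'$.

It follows that $z''=z'x$ satisfies $z''pz''^*\approx p$ and $z''Uz''^*\approx z'Uz'^*$. By \eqref{close},
\[
 \|z''sz''^*-t\|\le\eta/2+o(1),\qquad \|[z'',a]\|\le(1+2\pi)\varepsilon'+o(1)\quad(a\in F).
\]
For large $N$, the polar part $z\in\cU$ of $pz''p$ has the required properties.
\end{proof}

\begin{corollary}\label{dense}
The $\cU$-orbit of $s$ is dense in $\cI$.
\end{corollary}

\begin{proof}
By Proposition~\ref{flexible}, the closure of the orbit contains an open ball of some radius $\delta$ about $s$. It then contains the ball of radius $\delta$ about every point of the orbit, so it is open as well as closed. It remains to see that $\cI$ is connected.

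For $t\in\cI$, the element $ts^*\in pA^\mu p$ is a partial isometry with source $\alpha(p)$. By (R1) it extends to some $w\in\cU$, and $t=ws$. The projection $p-\alpha(p)$ is non-zero because $\alpha$ scales the trace. Multiplying $w$ on the right by a unitary supported under this projection does not change $ws$. By (R2) we can arrange in this way that $w$ has trivial $K_1$-class, and hence is homotopic to $p$ in $\cU$.
\end{proof}

\section{From Morita equivalence to conjugacy}

We come to our second main result.

\begin{theorem}\label{rigidity}
Let $H=\mu\times\langle\sigma\rangle$ act as a hyperbolic group of automorphisms on each of two schemes $(V,W,\Lambda)$ and $(V',W',\Lambda')$. If the actions of $H$ on $A=C_0(V)\rtimes\Lambda$ and $A'=C_0(V')\rtimes\Lambda'$ are equivariantly Morita equivalent, then they are conjugate.
\end{theorem}

\begin{proof}
Let $\cL$ be the linking algebra. The algebra $\cL\rtimes\mu$ is Morita equivalent to $A\rtimes\mu$. So $\cL^\mu$ is regular, and contains $A^\mu$ and $A'^\mu$ as full corners. Its trace has dense range on $K_0$. By Lemma~\ref{adapted}, some class in $K_0(\cL^\mu)$ contains both an adapted projection $p\in A^\mu$ and an adapted projection $p'\in A'^\mu$. By (R1) there is $v\in\cL^\mu$ with $v^*v=p'$ and $vv^*=p$.

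Let $U$ implement $\sigma$ in $M(\cL\rtimes\Z)$. Conjugation by $v$ identifies the objects $p'A'p'$, $\cI'$ and $\cU'$ of Section~\ref{perturb} with $pAp$, $\cI$ and $\cU$. By Proposition~\ref{flexible}, both $s=Up$ and $t=vUp'v^*$ are flexible elements of $\cI$.

Choose increasing finite sets $F_n$ with dense union in $pAp$. We construct $Z_n\in\cU$, and write $r_n=Z_nsZ_n^*$ for even $n$ and $r_n=Z_ntZ_n^*$ for odd $n$. Once $Z_n$ is chosen, let $\delta_n\le2^{-n}$ be a flexibility constant for $r_n$, the set $F_n\cup Z_nF_nZ_n^*$ and the tolerance $2^{-n}$. Start with $Z_0=p$. By Corollary~\ref{dense} we can choose $Z_1$ with $\|r_1-r_0\|<\delta_0$.

Suppose that $\|r_{n+1}-r_n\|<\delta_n$. By flexibility there is $z\in\cU$ which commutes with $F_n\cup Z_nF_nZ_n^*$ up to $2^{-n}$ and satisfies $\|zr_nz^*-r_{n+1}\|<\delta_{n+1}$. Put $Z_{n+2}=zZ_n$ and continue.

The sequence $r_n$ converges to some $r\in\cI$. The commutator estimates show that $\Ad Z_n$ and $\Ad Z_n^*$ converge pointwise on $pAp$, both along even $n$ and along odd $n$. So $\theta_0=\lim\Ad Z_{2n}$ and $\theta_1=\lim\Ad Z_{2n+1}$ are $\mu$-equivariant automorphisms of $pAp$. Passing to the limit gives
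\[
 \theta_0(sas^*)=r\theta_0(a)r^*,\qquad \theta_1(tat^*)=r\theta_1(a)r^*\qquad(a\in pAp).
\]
Thus $\theta=\Ad v^*\circ\theta_1^{-1}\circ\theta_0$ is a $\mu$-equivariant isomorphism $pAp\to p'A'p'$ with $\theta\alpha=\alpha'\theta$, where $\alpha'$ is the action of $\sigma$ on $A'$. The isomorphisms $\alpha'^{-n}\theta\alpha^n$ from $\alpha^{-n}(pAp)$ onto $\alpha'^{-n}(p'A'p')$ extend one another. These corners have dense unions in $A$ and $A'$, so we obtain an $H$-equivariant isomorphism $A\to A'$.
\end{proof}

\begin{corollary}\label{duality}
For a hyperbolic group $H$ of automorphisms of a scheme, the actions $\alpha$ on $A$ and $\beta$ on $B$ are conjugate.
\end{corollary}

\begin{proof}
Since $\sigma^{-n}\to0$ on $W$ and $\sigma^n\to0$ on $V$, uniformly on compact sets, $H$ is also hyperbolic on the dual scheme. Apply Theorem~\ref{rigidity} to the bimodule of Lemma~\ref{bimodule}.
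\end{proof}

Taking $(V,W,\Lambda)=(\R,\Q_2,\Zh)$ and $\sigma=\tfrac12$, we get the promised form of the duality theorem.

\begin{corollary}[2-adic conjugacy]
There is an isomorphism from $C_0(\R)\rtimes\Zh$ onto $C_0(\Q_2)\rtimes\Zh$ which carries the automorphism induced by $x\mapsto x/2$ on $\R$ to the automorphism induced by $x\mapsto2x$ on $\Q_2$.
\end{corollary}

\begin{remark}\label{notspatial}
No such isomorphism is implemented by a unitary between the canonical representations. Indeed, these representations of $A$ and $B$ are irreducible, so the unitary would intertwine the two dilation operators up to a scalar. But the dilation on $\ell^2(\Zh)$ fixes $\delta_0$, whereas the dilation on $L^2(\R)$ has no eigenvector. Thus no choice of basis makes the cocycle in Theorem~\ref{explicit} trivial.
\end{remark}

\section{The duality theorem for number fields}

Let $A$ and $B$ be as in \eqref{numberfield}, and let $H$ be a group of units of $R$. To decide when $\alpha$ and $\beta$ are conjugate, we need to treat finite groups and to find an obstruction.

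\begin{lemma}\label{finite}
If $H$ is finite, then $\alpha$ and $\beta$ are conjugate.
\end{lemma}

\begin{proof}
A non-trivial element of $R\rtimes H$ fixes at most one point of $K_\infty$. So $A\rtimes H$ is simple. If $\cL$ is the linking algebra of $E$, it follows that $\cL^H$ is simple, with complementary full corners $A^H$ and $B^H$.

We claim that both corners are stable. Let $a\in A^H$ be positive and lie in $A_O$ for a relatively compact open set $O$. For $1\ne\zeta\in H$, multiplication by $\zeta-1$ is an automorphism of $K_\infty$. We can therefore choose $\lambda\in R$ so that $O$ and the sets $O+\zeta\lambda$, $\zeta\in H$, are pairwise disjoint. Then
\[
 x=|H|^{-1/2}\sum_{\zeta\in H}u_{\zeta\lambda}a^{1/2}
\]
lies in $A^H$ and satisfies $x^*x=a$ and $x^2=0$. A separable $C^*$-algebra in which such an $x$ exists for a dense set of positive elements is stable \cite{HR}. The same argument applies to $B^H$.

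If two complementary full corners of a separable $C^*$-algebra are stable, then their units are equivalent in the multiplier algebra \cite[\S3]{BGR}. So there is $v\in M(\cL^H)$ with $v^*v=1_{M(B)}$ and $vv^*=1_{M(A)}$. As $\cL^H$ contains an approximate unit of $\cL$, the element $v$ is an invariant multiplier of $\cL$. Then $\Ad v$ is an equivariant isomorphism $B\to A$.
\end{proof}

Given an automorphism $\gamma$ of a $C^*$-algebra, call a state $\phi$ \emph{$\gamma$-bounded} if
\[
 \sup_{0\le a\le1}\ \inf_{n\ge0}\ \phi(\gamma^{-n}(a))=1,
\]
where $a$ runs over the algebra itself. A conjugacy maps bounded states to bounded states.

\begin{lemma}\label{bounded}
Let $Z$ be $K_\infty$ or $K_S$, and let $\gamma$ be the automorphism of $A$ or $B$, respectively, induced by multiplication by a unit $g$ of $R$. Put
\[
 Z_g=\{x\in Z: x_v=0\text{ whenever }|g|_v>1\}.
\]
If $Z_g=Z$, then every state is $\gamma$-bounded. Otherwise some state is not $\gamma$-bounded, and the extreme boundary of the set of $\gamma$-bounded states is homeomorphic to $Z_g$.
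\end{lemma}

\begin{proof}
Since $C_c(Z)$ contains an approximate unit, we may restrict the supremum to $a=f\in C_c(Z)$. If $m$ is the probability measure representing $\phi$ on $C_0(Z)$, then $\phi(\gamma^{-n}(f))=\int f(g^nx)\,dm(x)$. For $x\notin Z_g$ the sequence $g^nx$ tends to infinity. A compact subset of $Z_g$ has relatively compact forward orbit. So $\phi$ is bounded if and only if $m(Z_g)=1$.

Suppose that $Z_g\neq Z$. Then $Z_g$ contains no non-zero element of $K$, so it is disjoint from its translates by $0\ne\lambda\in K$. If $m(Z_g)=1$, this forces $\phi(fu_\lambda)=0$ for $\lambda\ne0$. Hence the bounded states are exactly the compositions of the canonical conditional expectation onto $C_0(Z)$ with probability measures on $Z_g$. The extreme ones correspond to point masses.
\end{proof}

Our third main result describes the whole range of conjugacy.

\begin{theorem}\label{range}
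Let $K$ be a number field, $S$ a non-empty set of finite places, and $H$ a group of units of $R$. The actions of $H$ on $C_0(K_\infty)\rtimes R$ and on $C_0(K_S)\rtimes R^\vee$ are conjugate if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is finite;
\item[(b)] $H=\mu\times\langle h\rangle$, where $\mu$ is a group of roots of unity, $|h|_v>1$ for every archimedean place $v$, and $|h|_v<1$ for every $v\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (a) is Lemma~\ref{finite}. In case (b) the set $S$ is finite and $H$ is hyperbolic with $\sigma=h^{-1}$, so Corollary~\ref{duality} applies.

Conversely, assume that the actions are conjugate, and let $h\in H$. Put $V_h=(K_\infty)_h$ and $\Omega_h=(K_S)_{h^{-1}}$, in the notation of Lemma~\ref{bounded}. By that lemma, either $V_h=K_\infty$ and $\Omega_h=K_S$, or $V_h$ and $\Omega_h$ are homeomorphic. The first of these groups is connected and the second is totally disconnected. So in the second case both are zero.

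If the first case occurs for both $h$ and $h^{-1}$, then $|h|_v=1$ at every place, and $h$ is a root of unity. Hence for every $h\in H$ of infinite order, either $h$ or $h^{-1}$ satisfies the inequalities in (b). Fix $v\in S$. The kernel of the valuation $H\to\Z$ at $v$ is then the finite group $\mu$ of roots of unity in $H$. So $H=\mu$, or $H=\mu\times\langle h\rangle$ with $h$ as in (b).
\end{proof}

For $K=\Q$, the infinite groups which occur are $\langle n\rangle$ and $\langle-1,n\rangle$, where $n$ is an integer whose set of prime divisors is $S$. Over the full ring of finite adeles of any number field, only finite groups occur.

\begin{remark}\label{aadic}
In the $a$-adic duality theorem of \cite{KOQ}, we have $V=\R$, the group $\Omega$ is a completion of a group $\Z\subseteq\Gamma\subseteq\Q$ with a compact open subgroup meeting $\Gamma$ in $\Z$, and $H\ne\{1\}$ consists of positive rationals. Theorem~\ref{explicit} applies to all of these systems. The actions are conjugate if and only if $H$ is generated by an integer $n\ge2$ such that $n^jx\to0$ for all $x\in\Omega$.

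Sufficiency is Corollary~\ref{duality}, applied to the scheme $(\Omega,\R,\Gamma)$. For necessity, let $h\in H$ with $h>1$. As in Lemma~\ref{bounded}, every state of $A$ is $\alpha_{1/h}$-bounded, and only one is $\alpha_h$-bounded. Consider the states of $B$ given by points $x\in\Omega$. We find that $(h^jx)_{j\ge0}$ is always relatively compact, while $(h^{-j}x)_{j\ge0}$ is relatively compact only for $x=0$. Any limit point of the first sequence is therefore $0$, so $h^jx\to0$. Taking $x=1$ shows that $h$ is an integer. Thus $H$ is discrete in $\R_{>0}$, and hence cyclic.
\end{remark}

Theorem~\ref{explicit} and Corollary~\ref{duality} also apply to function fields. The proof of Theorem~\ref{range} carries over when there is a single infinite place, since $V_h$ is then either zero or everything. With several infinite places the connectedness argument is unavailable, and we do not know the exact range of conjugacy.

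\end{document}
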